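# Planar transmission problems by completing a square

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short proofs of the four main theorems of Carro, Naibo and Soria-Carro on weighted transmission problems in the plane. Completing the square in the Rellich identity produces two unitary operators. For a Lipschitz interface, solvability for every positive contrast $\mu\ne1$ then follows from the triangle inequality and a Neumann series. The same argument gives the optimal range of negative contrasts for a given Lipschitz constant. We also prove the case $\mu=1$, which the original paper imports from layer-potential theory.

## 1. Statement and comparison

### The two problems

Let $\mathbb C_\pm$ be the upper and lower half-planes, $H$ the Hilbert transform, and $N$ the nontangential maximal operator. Write $T_\beta g=|\beta'|\,(g\circ\beta)$. Fix $1<p<\infty$ and a real $\mu\neq0$. Since real and imaginary parts can be treated separately, we take data and solutions to be real.

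Call a homeomorphism $\Psi$ of $\mathbb R$ *admissible* if it is locally absolutely continuous and $\Psi'>0$ a.e. Given a weight $w$, define $\widetilde w$ by $\widetilde w\circ\Psi=(\Psi')^{p-1}w$. Then $T=T_\Psi$ is an isometry of $L^p(\widetilde w)$ onto $L^p(w)$.

A solution of $P_\Psi(\mu)$ with datum $f\in L^p(w)$ is a pair of harmonic functions $u^\pm$ on $\mathbb C_\pm$ such that $u^\pm$ and $u_y^\pm$ have nontangential traces a.e.,
$$u^+\circ\Psi=u^-,\qquad Tu_y^+-\mu u_y^-=f\quad\text{a.e. on }\mathbb R,$$
and
$$\|N\nabla u^+\|_{L^p(\widetilde w)}+\|N\nabla u^-\|_{L^p(w)}<\infty. \tag{1}$$

Next let $\Lambda$ be a locally rectifiable Jordan curve through $\infty$, with sides $\Omega^\pm$ and unit normal $n$ pointing into $\Omega^+$. Let $\Phi_\pm:\mathbb C_\pm\to\Omega^\pm$ be conformal. All our conformal maps fix $\infty$. Classically, $\Phi_\pm$ is locally absolutely continuous on $\mathbb R$, and $\Phi'_\pm$ has the nontangential limit $\Phi_\pm'(x)\ne0$ a.e. [P, Ch. 6]. Hence the boundary maps and their inverses preserve null sets, the *welding* $\Psi=\Phi_+^{-1}\circ\Phi_-$ is admissible, and
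$$\Phi_-'=(\Phi_+'\circ\Psi)\,\Psi'. \tag{2}$$

A solution of $P_\Lambda(\mu)$ with datum $g\in L^p(\Lambda,\nu)$ is a pair of harmonic functions $v^\pm$ on $\Omega^\pm$ with
$$v^+=v^-,\qquad \partial_nv^+-\mu\,\partial_nv^-=g\quad\text{a.e. on }\Lambda .$$
Traces are taken along the images of cones under $\Phi_\pm$. One also requires that $\partial_nv^\pm\in L^p(\Lambda,\nu)$, and that $u^\pm=v^\pm\circ\Phi_\pm$ satisfy (1) with $w=|\Phi_-'|^{1-p}(\nu\circ\Phi_-)$.

Either problem is *solvable* if every datum has a solution for which the sum in (1) is at most a constant times the norm of the datum. The constant may depend on the aperture of the cones. The problem is *uniquely solvable* if, in addition, solutions are unique modulo constants. These are the definitions of [CNS1].

**Theorem.**

**(A)** *Let $\Psi$ be the welding of $\Lambda$, let $\nu$ be any weight on $\Lambda$, and let $w=|\Phi_-'|^{1-p}(\nu\circ\Phi_-)$. Then $P_\Lambda(\mu)$ is (uniquely) solvable in $L^p(\Lambda,\nu)$ if and only if $P_\Psi(\mu)$ is (uniquely) solvable in $L^p(w)$.*

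**(B)** *Let $\Psi$ be admissible and $w,\widetilde w\in A_p$. Then $P_\Psi(\mu)$ is solvable in $L^p(w)$ if and only if $HT+\mu TH:L^p(\widetilde w)\to L^p(w)$ is onto. It is uniquely solvable if and only if this operator is invertible.*

**(C)** *Let $\Psi$ be admissible with $1/\Psi'=\operatorname{Re}(1/\Phi')$, where $\Phi$ maps $\mathbb C_+$ conformally onto the region above a Lipschitz graph. Put $k=\|\Psi'\operatorname{Im}(1/\Phi')\|_\infty$. If $1-\mu^2-2k|\mu|>0$, then $P_\Psi(\mu)$ and $P_\Psi(1/\mu)$ are uniquely solvable in $L^2(1/\Psi')$.*

**(D)** *Let $\Omega^+$ be the region above an $L$-Lipschitz graph, with welding $\Psi$, and put $s=L/\sqrt{1+L^2}$. Then $P_\Psi(\mu)$ is uniquely solvable in $L^2(|\Phi_-'|^{-1})$ for every $\mu>0$, and for every $\mu<0$ with $|1+\mu|>s|1-\mu|$.*

### Previous results

Parts (A), (B), (C), and (D) for $\mu>0$, are Theorems 1.1, 1.3, 1.4 and 1.5 of Carro, Naibo and Soria-Carro [CNS1]. I know of no later simplification. The Lipschitz problem with $\mu>0$ was solved earlier, in every dimension, by Escauriaza and Mitrea [EM]. Their layer-potential proof rests on the Coifman–McIntosh–Meyer theorem [CMM].

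In [CNS1], (B) uses logarithmic Neumann potentials, a separate uniqueness theorem and two lemmas on traces. Parts (C) and (D) use two different a priori estimates, each followed by continuity of the semi-Fredholm index. Both use a Rellich identity which [CNS2] derives from the Neumann problem on Lipschitz domains. The estimate for (D) invokes the case $\mu=1$ of [EM] even when $\mu\ne1$.

### What is new

The contribution is the proof.

- For $\mu\ne1$, (D) follows at once from the decomposition (7) below. It needs no index theory, continuity method or layer potentials, and it does not use the case $\mu=1$.
- The hypothesis of (C) is a convergence condition for a Neumann series. The required norm bound is in [CNS2, §3.3], and the series is mentioned in [CNS1, Remark 3.2]. We observe that together they give all of (C), and we reprove both.
- One short lemma on holomorphic gradients replaces the Neumann theory behind (B). Part (A) remains a change of variables, with both directions done together.

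Sections 2–4 prove everything that [CNS1] proves in these four theorems. Section 5 supplies the case $\mu=1$, which it quotes, by adapting an argument of Coifman, Jones and Semmes [CJS]. The proof of the Theorem assumes no result of [CNS1], [CNS2], [EM], [CMM] or [CJS].

### Classical tools

Besides standard complex analysis and Schur's test, we use the following.

**Hardy spaces** [G, Ch. II]. Let $\mathcal H$ be the Hardy space $H^1$ of the disc, transported to $\mathbb C_\pm$ by composition with a Möbius map. Equivalently, $F\in\mathcal H$ if $F/(z\pm i)^2\in H^1(\mathbb C_\pm)$. This class is stable under multiplication by bounded holomorphic functions. Each $F\in\mathcal H$ is the Poisson integral of its nontangential boundary values, which are nonzero a.e. unless $F=0$. Moreover,
$$F\in\mathcal H,\quad F|_{\mathbb R}\in L^1\quad\Longrightarrow\quad F\in H^1(\mathbb C_\pm)\ \text{ and }\int_{\mathbb R}F=0. \tag{3}$$

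**Weights** [HMW], [G, Ch. VI]. $H$ is bounded on $L^p(w)$ exactly when $w\in A_p$. In that case $H^2=-I$ and $L^p(w)\subset L^1(dx/(1+|x|))$. Also, for $h\in L^p(w)$, the Poisson integral $F_h$ of $h\pm iHh$ is holomorphic in $\mathbb C_\pm$, and $\|NF_h\|_{L^p(w)}\approx\|h\|_{L^p(w)}$.

**Plessner's theorem** [P, Ch. 6]. At a.e. boundary point, a holomorphic function on a half-plane either has a finite nontangential limit or maps every truncated cone onto a dense subset of $\mathbb C$.

## 2. Proofs of (A) and (B)

For harmonic $u$, the function $Du=u_y+iu_x$ is holomorphic.

**Proof of (A).** On either side, put $u=v\circ\Phi$ and let $\tau=-in$ be the unit tangent. Then
$$Du=(Dv\circ\Phi)\Phi',\qquad u_y=\operatorname{Re}Du,\qquad \partial_nv=\operatorname{Re}(\tau Dv),\qquad \tau\circ\Phi=\Phi'/|\Phi'|.$$
By Plessner's theorem, $u_y$ has a trace a.e. exactly when $Du$ does, and $\partial_nv$ has one exactly when $Dv\circ\Phi$ does. These conditions are equivalent because $\Phi'$ has finite nonzero limits. When they hold, $u_y=T_\Phi\partial_nv$ on $\mathbb R$. The traces of $u$ and $v$ correspond by definition.

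By (2), $T_{\Phi_-}=TT_{\Phi_+}$, so
$$Tu_y^+-\mu u_y^-=T_{\Phi_-}(\partial_nv^+-\mu\,\partial_nv^-).$$
The maps $T_{\Phi_-}$ and $T_{\Phi_+}$ are isometries of $L^p(\Lambda,\nu)$ onto $L^p(w)$ and $L^p(\widetilde w)$. In particular, (1) implies $\partial_nv^\pm\in L^p(\Lambda,\nu)$. Thus $v^\pm\mapsto u^\pm$ is a bijection between solutions with datum $g$ and solutions with datum $T_{\Phi_-}g$. It preserves constants and the required estimates. ∎

**Lemma 1.** *Let $w\in A_p$ and $h\in L^p(w)$. Up to a constant, there is exactly one harmonic $u$ on $\mathbb C_\pm$ with $N\nabla u\in L^p(w)$ and trace $u_y=h$. It satisfies $\|N\nabla u\|_{L^p(w)}\approx\|h\|_{L^p(w)}$, and its trace agrees a.e. with an indefinite integral of $\pm Hh$.*

*Proof.* The imaginary part $u$ of a primitive of $F_h$ has $Du=F_h$. This gives existence and the estimate.

For any solution, $N\nabla u\in L^1(dx/(1+|x|))$, so $Du\in\mathcal H$. Hence $Du-F_h$ is the Poisson integral of a purely imaginary function, and so is constant. The constant lies in $L^p(w)$, so it is zero.

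Where $N\nabla u$ is finite, $u$ is Lipschitz on the cone and has a limit at the vertex. For two such vertices $a,b$, let $y\to0$ in $u(b+iy)-u(a+iy)=\int_a^bu_x(x+iy)\,dx$. Dominated convergence gives $u(b)-u(a)=\pm\int_a^bHh$. ∎

**Proof of (B).** By Lemma 1, harmonic pairs satisfying (1) are parametrized by $h_+=u_y^+\in L^p(\widetilde w)$, $h_-=u_y^-\in L^p(w)$ and two constants. The traces $u^+\circ\Psi$ and $u^-$ are indefinite integrals of $THh_+$ and $-Hh_-$. They can be matched exactly when $h_-=HTHh_+$, and matching them fixes one constant. After applying $H$, the remaining condition $Th_+-\mu h_-=f$ becomes
$$(HT+\mu TH)h_+=Hf.$$
So solutions modulo constants correspond bijectively to solutions $h_+$ of this equation, and the sum in (1) is comparable to $\|h_+\|$. Since $H$ is invertible, both assertions follow. The bound $\|h_+\|\lesssim\|f\|$ for a suitable $h_+$ comes from the open mapping theorem. ∎

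From now on $p=2$. On $L^2(w)$ put
$$K=THT^{-1},\qquad\text{so that}\qquad K^2=-I,\qquad HT+\mu TH=(H+\mu K)T.$$
By (B), our task is to invert $H+\mu K$.

## 3. Completing the square, and the proof of (C)

Call a zero-free holomorphic function $m$ on $\mathbb C_\pm$ *sectorial* if $|\arg m|\le\theta$ for some $\theta<\pi/2$. Then $|m|$ has the harmonic majorant $\operatorname{Re}m/\cos\theta$, so $m\in\mathcal H$.

For an $L$-Lipschitz graph, $\Phi_\pm'$ and $1/\Phi_\pm'$ are sectorial with $\theta=\arctan L$. We recall a proof of this classical fact by the semigroup argument of [BP]. If $\theta\le\arg e\le\pi-\theta$ and $t>0$, then $\Phi_+^{-1}(\Phi_++te)$ is a self-map of $\mathbb C_+$ whose iterates tend to $\infty$. By the Denjoy–Wolff theorem it does not decrease imaginary parts. Differentiating at $t=0$ gives $\operatorname{Im}(e/\Phi_+')\ge0$ for all such $e$, which is the claim. For the lower map, use $-\Phi_-(-z)$.

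**Lemma 2.** *Let $m$ be sectorial on $\mathbb C_\pm$. Write its boundary values as $w(1+iq)$, with $w>0$ and $q$ real and bounded. Put $r=\sqrt{1+q^2}$. Then $w\in A_2$, and for $f\in L^2(w)$,*
$$\|(H\pm q)f\|_{L^2(w)}=\|rf\|_{L^2(w)}. \tag{4}$$
*In particular, if $|q|\le k$, then*
$$\|H\|_{L^2(w)\to L^2(w)}\le k+\sqrt{1+k^2}. \tag{5}$$

*Proof.* Let $f\in C_c^\infty(\mathbb R)$ be real. Then $F_f$ is bounded and $O(1/|z|)$, so (3) gives $\int(f\pm iHf)^2m=0$. (This use of Cauchy's theorem appears in [HMW, Lemma 10].) The real part is
$$\int\big((Hf)^2\pm2qf\,Hf\big)w=\int f^2w.$$
Adding $\int q^2f^2w$ to both sides gives (4), and hence (5), on $C_c^\infty$. Thus $w\in A_2$, and both statements extend by density. ∎

**Proof of (C).** Since
$$H+\mu K=H(I-\mu HK),\qquad H+\mu^{-1}K=\mu^{-1}K(I-\mu KH),$$
the Neumann series shows that both operators are invertible whenever
$$|\mu|\,\|H\|\,\|K\|<1. \tag{6}$$
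Here $w=1/\Psi'$ and $\widetilde w=1$, so $\|K\|=1$. Lemma 2 with $m=1/\Phi'$ gives $w\in A_2$ and (5). The hypothesis $1-\mu^2-2k|\mu|>0$ says exactly that $|\mu|(k+\sqrt{1+k^2})<1$, so (6) holds. ∎

## 4. Proof of (D) for $\mu\ne1$

Write $1/\Phi_\pm'=w_\pm(1+iq_\pm)$ on $\mathbb R$. By Lemma 2, $w_\pm\in A_2$. We may work with $w=w_-$, since it is comparable to $|\Phi_-'|^{-1}$. Put $q=q_-$ and $r=\sqrt{1+q^2}$.

By (2), $\widetilde w=w_+$ and $q_+\circ\Psi=q$. Apply (4) in both half-planes, and transport the upper identity by $T$. This shows that
$$U=(H-q)r^{-1}\qquad\text{and}\qquad V=(K+q)r^{-1}$$
are isometries of $L^2(w)$. Let $B$ be multiplication by $q/r$. Since $|q|\le L$, we have $\|B\|\le s<1$.

Both isometries are unitary. Indeed, $U+B=Hr^{-1}$ and $U^*(U+B)=I+U^*B$ are invertible, so $U^*$ is invertible. The same argument applies to $V-B=Kr^{-1}$.

Now
$$\boxed{(H+\mu K)\,r^{-1}=U+\mu V+(1-\mu)B.} \tag{7}$$
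For $\mu\ne1$, the hypothesis of (D) says that
$$s\,|1-\mu|<\big|1-|\mu|\big|.$$
For positive $\mu$ this is just $s<1$.

If $|\mu|<1$, then $\|\mu V+(1-\mu)B\|<1$. If $|\mu|>1$, then $\|U+(1-\mu)B\|<|\mu|$. So (7) is invertible, by a Neumann series around $U$ in the first case and around $\mu V$ in the second. ∎

## 5. Proof of (D) for $\mu=1$

This case is a form of the theorem of [CMM] on the Cauchy integral. Steps 1 and 2 follow the first proof in [CJS], with an analytic continuation in place of Green's formula.

Functions in this section may be complex, and constants depend only on $L$. Put $d(z)=\operatorname{dist}(z,\Lambda)$. Let $\mathcal R_\pm$ consist of the functions that are holomorphic near $\overline{\Omega^\pm}\cup\{\infty\}$ in the Riemann sphere and vanish at $\infty$.

**Step 1.** *For $F\in\mathcal R_\pm$, we have $\|F\|_{L^2(\Lambda)}\lesssim\|d^{1/2}F'\|_{L^2(\Omega^\pm)}$.*

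By symmetry, take $\Phi=\Phi_+$. Put $\ell=\log\Phi'$, $\beta=\operatorname{Im}\ell$ and $G=(F\circ\Phi)e^{\ell/2}$. Then $|\beta|\le\theta$. Applying (3) to $G^2$ shows that $G\in H^2$, with $\|G\|_2=\|F\|_{L^2(\Lambda)}$.

Plancherel's theorem gives $\int|E|^2dx=4\iint_{\mathbb C_+}|E'|^2y\,dA$ for $E\in H^2$. For real $t$, take $E=Ge^{it\ell}$:
$$\int|G|^2e^{-2t\beta}dx=4\iint e^{-2t\beta}\,(G'+it\ell'G)\,\big(\overline{G'}-it\,\overline{\ell'G}\big)\,y\,dA.$$
The cases $t=0$ and $t=1$ show that $G'$ and $\ell'G$ have norm $\lesssim\|G\|_2$ in $L^2(y\,dA)$. Both sides are therefore entire in $t$, and we may set $t=-i/2$.

The left side then has real part at least $\cos\theta\,\|G\|_2^2$. The second bracket on the right becomes the conjugate of $G'-\ell'G/2=(F\circ\Phi)'e^{\ell/2}$. Cauchy–Schwarz and Koebe's estimate $y|\Phi'|\le4\,d\circ\Phi$ give
$$\|G\|_2^2\lesssim\iint_{\mathbb C_+}|(F\circ\Phi)'|^2|\Phi'|\,y\,dA\lesssim\iint_{\Omega^+}|F'|^2\,d(z)\,dA .$$

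**Step 2.** *For $F_\pm\in\mathcal R_\pm$, we have $\|F_+\|_{L^2(\Lambda)}\lesssim\|F_++F_-\|_{L^2(\Lambda)}$.*

For $\varphi\in C_c(\Omega^+)$, define $S\in\mathcal R_-$ by
$$S(\zeta)=\iint\frac{\varphi(z)\,d(z)^{1/2}}{(\zeta-z)^{2}}\,dA(z).$$
Cauchy's formula gives
$$\iint\varphi\,d^{1/2}F_+'\,dA=\frac1{2\pi i}\int_\Lambda(F_++F_-)\,S\,d\zeta. \tag{8}$$
On $\Omega^+\times\Omega^-$ we have $|\zeta-z|\ge\max(d(z),d(\zeta))$. So the integral in $\zeta$ of the kernel $d(z)^{1/2}d(\zeta)^{1/2}|\zeta-z|^{-3}$ is at most
$$d(z)^{1/2}\iint_{|\zeta-z|\ge d(z)}|\zeta-z|^{-5/2}\,dA(\zeta)=4\pi,$$
and the same bound holds for the integral in $z$. Step 1 and Schur's test give
$$\|S\|_{L^2(\Lambda)}\lesssim\|d^{1/2}S'\|_{L^2(\Omega^-)}\lesssim\|\varphi\|_2.$$
By (8) and duality, $\|d^{1/2}F_+'\|_{L^2(\Omega^+)}\lesssim\|F_++F_-\|_{L^2(\Lambda)}$. Another application of Step 1 proves the claim.

**Step 3.** *$H+K$ is invertible.*

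The space $\mathcal R_++\mathcal R_-$ is dense in $L^2(\Lambda)$. Indeed, if $g$ annihilates it, the Cauchy transform of the measure $g\,|d\zeta|$ vanishes off $\Lambda$, hence a.e. in the plane. Applying $\bar\partial$ gives $g=0$.

For $F\in\mathcal R_\pm$, the function $G=(F\circ\Phi_\pm)\Phi_\pm'$ lies in $\mathcal H$ and has boundary values in $L^2(w_\pm)$. By (3), $\int G(\varphi\pm iH\varphi)=0$ for all $\varphi\in C_c^\infty(\mathbb R)$. Since $H$ is antisymmetric, $HG=\mp iG$.

The map
$$F\longmapsto(F\circ\Phi_-)\Phi_-'=T\big((F\circ\Phi_+)\Phi_+'\big)$$
is an isomorphism of $L^2(\Lambda)$ onto $L^2(w)$. By density and Step 2, every $f\in L^2(w)$ therefore splits as
$$f=G_++G_-,\qquad KG_+=-iG_+,\qquad HG_-=iG_-.$$
For real $f$, put $a=\operatorname{Re}G_+$ and $b=\operatorname{Re}G_-$. Then $Ka=\operatorname{Im}G_+=-\operatorname{Im}G_-=Hb$. Hence $(H+K)a=H(a+b)=Hf$, so $H+K$ is onto.

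By (7), $U+V$ is onto, so its adjoint is injective. Since $U+V=U(U+V)^*V$, it is itself injective. This completes the proof of the Theorem. ∎

## 6. Two complements

**The range in (D) is optimal.** Rellich identities have long been used to locate spectra of boundary operators (see [Ax], [EM]), and I claim no priority for the negative range. Its optimality is a standard Mellin computation.

Take the wedge $y=L|x|$, whose sides have half-openings $a_\pm=\pi/2\mp\theta$. Use polar coordinates $(\rho,\eta)$, with $\eta$ measured from the axis of $\Omega^\pm$. The harmonic functions
$$v^\pm=\rho^\lambda\,\frac{\cos\lambda\eta}{\cos\lambda a_\pm}$$
agree on $\Lambda$ and have $\partial_nv^\pm=\pm\lambda\tan(\lambda a_\pm)\rho^{\lambda-1}$. Their datum vanishes when $\lambda=1/2$ and $\mu=-(1-s)/(1+s)$.

Fix this $\mu$, and integrate over $\lambda=1/2+it$ against a smooth bump supported in $|t|<\varepsilon$. The resulting gradients are $O(\rho^{-1/2}(1+|\log\rho|)^{-2})$, so (1) holds, the maps $\Phi_\pm$ being powers. Plancherel's theorem gives $\|g\|_2\lesssim\varepsilon\|\partial_nv^+\|_2$, so unique solvability fails.

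It also fails for $1/\mu$, because $K(H+\mu K)H=-\mu(H+\mu^{-1}K)$. Wedges with slopes in $[0,L]$ thus account for every $\mu$ excluded in (D).

**The hyperbola.** For the curve $y=1/x$, $x>0$, the explicit conformal maps give $\Psi(t)=t^3+3t$ [CNS1, §6]. With $\nu=|(\Phi_-^{-1})'|^{-1}$, we have $w=1$ and $\widetilde w(\Psi(t))=3(1+t^2)$.

For $z\in\mathbb C_+$, write $-iz/2=\cos3\zeta$ with $|\operatorname{Re}\zeta|<\pi/6$. This determines $\zeta$ up to sign, so $m(z)=4\cos2\zeta-1$ is holomorphic. With $c=\cosh(2\operatorname{Im}\zeta)$,
$$|\operatorname{Im}m|\le2\sqrt{3(c^2-1)}\le2(2c-1)\le2\operatorname{Re}m.$$
For $t=2\sinh\sigma$, the boundary point $\Psi(t)=2\sinh3\sigma$ corresponds to $\zeta=\pi/6+i\sigma$, where $\operatorname{Re}m=1+t^2$. Thus $\widetilde w=3\operatorname{Re}m$.

Lemma 2 gives $\widetilde w\in A_2$ and $\|K\|\le2+\sqrt5$, while $\|H\|=1$. By (6), (B) and (A), $P_\Lambda(\mu)$ and $P_\Lambda(1/\mu)$ are uniquely solvable in $L^2(\Lambda,\nu)$ for
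$$0<|\mu|<\sqrt5-2\approx0.236.$$
This contains [CNS1, Corollary 1.2], where the threshold is about $0.166$.
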